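# Edge-preserving maps of curve graphs of nonorientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a nonorientable surface of genus $g$ with $n$ punctures. If $g+n\ge5$, every graph homomorphism from the curve graph of $N$ to itself is induced by a homeomorphism. No injectivity is assumed. The target may be the curve graph of any connected finite-type surface whose curve complex has no larger dimension, and the conclusion already holds on each member of an exhaustion by finite subgraphs. The bound is sharp: when $g+n=4$, the curve graph folds onto a proper subgraph. In that case we prove that it is exhausted by finite sets that are rigid for locally injective maps.

## 1. Introduction

Let $N_{g,n}$ be the connected sum of $g$ projective planes with $n$ punctures, so that $N_{0,n}$ is a punctured sphere. For a surface $F$ of finite type, $\operatorname{Mod}(F)$ is the group of isotopy classes of all homeomorphisms of $F$. A *curve* is an isotopy class of simple closed curves bounding no disc, once-punctured disc or Möbius band.

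The *curve graph* $C(F)$ has the curves as vertices, and distinct curves are adjacent when they can be made disjoint. The curve complex is its flag complex. It has dimension $\omega(F)-1$, where $\omega(F)$ is the largest size of a clique. We regard sets of curves as induced subgraphs.

A map of graphs is *edge-preserving* if it takes adjacent vertices to adjacent vertices. Such a map may identify nonadjacent vertices. It is *locally injective* if it is also injective on the neighbours of each vertex.

### Previous results

Let $N=N_{g,n}$ with $g\ge1$.

* Atalan-Ozan [At] proved that $\operatorname{Mod}(N)\to\operatorname{Aut}C(N)$ is an isomorphism for odd $g$ with $g+n\ge6$. Atalan and Korkmaz [AK] proved this for all $g+n\ge5$. Further cases are due to Szepietowski [Sz1] and Stukow–Szepietowski [SS]; see the account in [HH].
* Irmak [I1] proved that injective simplicial self-maps are induced by homeomorphisms when $g+n\ne4$.
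* For $g+n\ne4$, Ilbira and Korkmaz [IK] found a finite set on which every locally injective map to $C(N)$ is induced by a homeomorphism. Irmak [I2] exhausted $C(N)$ by such sets for $g+n\ge5$, and Szepietowski [Sz1] did so for $N_{1,3}$.
* In 2026, Hernández Hernández and Hidber [HH] proved that, for closed $N$ of genus at least $6$, an edge-preserving self-map is induced by a homeomorphism *provided it is locally injective on a certain finite subgraph*.

For orientable surfaces, edge-preserving maps were treated by Hernández Hernández [H1, H2] and Irmak [I3, I4].

### New results

**Theorem A.** *Let $N=N_{g,n}$ with $g\ge1$ and $g+n\ge5$. Every finite set of curves of $N$ lies in a finite set $X$ with the following property. If $F$ is a connected surface of finite type, orientable or not, with $\omega(F)\le\omega(N)$, then every edge-preserving map $X\to C(F)$ is induced by a homeomorphism $N\to F$, unique up to isotopy.*

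*Consequently, every edge-preserving map $C(N)\to C(F)$ is induced by a homeomorphism, unique up to isotopy.*

**Theorem B.** *Let $N=N_{g,n}$ with $g\ge1$ and $g+n=4$.*

1. *Every finite set of curves lies in a finite set $X$ such that every locally injective map $X\to C(N)$ is induced by a unique mapping class. Consequently, the same holds for locally injective self-maps of $C(N)$.*
2. *There is an edge-preserving self-map of $C(N)$ that is not injective.*

Theorem A removes the injectivity hypothesis from all the results above in the range $g+n\ge5$, and it allows other targets. Theorem B(1) settles finite rigidity for the three surfaces $N_{2,2}$, $N_{3,1}$, $N_{4,0}$ left out by [IK, I2, Sz1]. Theorem B(2) shows that the bound in Theorem A is sharp. No novelty is claimed for the special case of automorphisms.

Several ideas are borrowed. Pentagons are used as in [Lu, H2, I4], and the induction through links of one-sided curves follows [IK]. The ways of enlarging rigid sets come from [AL1, AL2]. Connectivity is proved by Putman's method [Pu]. The main new ingredients are the obstruction to collapsing in §4 and the folding map in §9.

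## 2. Preliminaries

From now on, surfaces whose curve graphs we consider may be disconnected, and all their components have negative Euler characteristic. Homeomorphisms are taken up to isotopy. For $N=N_{g,n}$ we write $m=g+n$. A curve *encloses* a set of punctures if it bounds a disc containing exactly those punctures.

### 2.1. Cutting

For a clique $\sigma\subset C(F)$, let $F_\sigma$ be the punctured surface $F\setminus\sigma$ with its thrice-punctured sphere components discarded. The graph $\operatorname{Lk}(\sigma)$ of common neighbours of $\sigma$ is $C(F_\sigma)$. It is the join of the curve graphs of the components.

A one-sided curve $a$ creates one puncture $\hat a$. A homeomorphism $F\setminus a\to F\setminus b$ taking $\hat a$ to $\hat b$ is isotopic to the restriction of a homeomorphism of $F$ taking $a$ to $b$.

A *cut system* of $N_{g,n}$ is a clique of $g$ one-sided curves. Its complement is $N_{0,m}$. A one-sided curve $a$ is *regular* if it belongs to a cut system, or equivalently if $N\setminus a\cong N_{g-1,n+1}$. If $g=1$ or $g$ is even, all one-sided curves are regular. Two disjoint one-sided curves are always regular.

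Suppose a maximal clique of $N_{g,n}$ has $s$ one-sided and $t$ two-sided curves. Its complement consists of $m-2$ pairs of pants, so $n+s+2t=3(m-2)$. Since $s\le g$, we get
$$\omega(N_{g,n})=2g+n-3,$$
and every *top clique*, meaning one of size $\omega$, contains exactly $g$ one-sided curves.

Say that $F$ is of *crosscap type* if each component is some $N_{h,k}$ with $h\ge0$. If $F$ is of crosscap type and $\sigma$ lies in a top clique, then $F_\sigma$ is of crosscap type. Indeed, an orientable component of $F_\sigma$ misses the one-sided curves of that top clique, so it is planar.

### 2.2. Small surfaces

The curves of $N_{0,4}$ are the vertices $\mathbb Q\cup\{\infty\}$ of the Farey graph. Two are *Farey-adjacent* if they intersect twice. Each Farey edge lies in exactly two triangles. The curves of a triangle realize the three ways of splitting the punctures into pairs.

We use the following descriptions, due to Scharlemann [Sch]. For the last one see also [Sz1, §§2–3].

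* $C(N_{1,2})$ consists of two one-sided curves, which meet once.
* $C(N_{2,1})$ consists of an isolated two-sided curve and a bi-infinite path $(z_k)_{k\in\mathbb Z}$ of one-sided curves. A Dehn twist about the two-sided curve takes $z_k$ to $z_{k+1}$.
* For $Y=N_{1,3}$, every edge of $C(Y)$ joins a one-sided curve to a two-sided curve. Each two-sided curve has exactly two neighbours, and these meet once. Conversely, one-sided curves $a,b$ meeting once have exactly one common neighbour $c(a,b)$. Distinct curves $c(a,b)$ and $c(a,b')$ are Farey-adjacent in $Y_a\cong N_{0,4}$ exactly when $b$ and $b'$ meet once.

**Lemma 2.1.** *Let $F$ be of crosscap type, and let $\sigma$ be a clique of size $\omega(F)-2$ whose link contains a closed walk of length five. Then the five vertices of the walk are distinct, and $F_\sigma\cong N_{0,5}$.*

*Proof.* The link has no triangles, so the vertices are distinct. The link has an edge, so $F_\sigma$ is of crosscap type with $\omega=2$. Thus it either has two components with edgeless curve graphs, or is one of $N_{0,5}$, $N_{1,3}$, $N_{2,1}$. In every case except $N_{0,5}$, its curve graph is bipartite. ∎

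### 2.3. Frames

Let $F$ be connected with $\chi(F)\le-2$. A *frame* is a finite set of curves with trivial pointwise stabilizer in $\operatorname{Mod}(F)$. If $F$ has punctures, a *weak frame* is a finite set of curves such that only the identity fixes each of them and also fixes some puncture.

Suppose that $F$ is orientable and punctured. By the Alexander method, some finite set of curves has pointwise stabilizer equal to the kernel of the action on $C(F)$. This kernel is trivial except for the four-punctured sphere and the twice-punctured torus, where it acts freely on the punctures [FM, §§2.3, 3.4; Lu]. So $F$ has a weak frame, and outside these two cases it has a frame. Any Farey triangle is a weak frame of $N_{0,4}$.

**Lemma 2.2.** *If $\sigma$ is a nonempty clique of one-sided curves and $B$ is a weak frame of $F_\sigma$, then $\sigma\cup B$ is a frame of $F$. In particular, $N_{g,n}$ has a frame when $g\ge1$ and $m\ge4$.*

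*Proof.* A mapping class fixing $\sigma\cup B$ pointwise restricts to the identity class of $F_\sigma$. It is therefore supported in Möbius bands around the curves of $\sigma$. A homeomorphism of a Möbius band fixing the boundary pointwise is isotopic to the identity relative to the boundary [Ep]. For the last assertion, take $\sigma$ to be a cut system. ∎

### 2.4. Rigid sets

Let $N=N_{g,n}$, where either $m\ge5$ and $g\ge0$, or $m=4$ and $g\ge1$. For $X\subset C(N)$, call a map $X\to C(N)$ *admissible* if it is edge-preserving and, **only when $m=4$**, locally injective. Call $X$ *rigid* if every admissible map on $X$ is induced by a mapping class. Two facts are immediate.

* **(R1)** If two rigid sets share a frame, their union is rigid.
* **(R2)** If $X$ is rigid and $y$ is the only common neighbour in $C(N)$ of some subset of $X$, then $X\cup\{y\}$ is rigid.

Sections 3–7 prove the following theorem.

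**Theorem 2.3.** *Every finite set of curves of $N$ lies in a finite rigid set.*

For $N_{1,3}$ this is [Sz1, Theorem 1.1], which we take as known.

## 3. Spheres

Let $S=N_{0,m}$ with $m\ge5$. Place the punctures $p_1,\dots,p_m$ in cyclic order on the equator, and let $r$ be the reflection in the equator. The *standard set* $P$ consists of the curves meeting the equator twice. These correspond to the diagonals of an $m$-gon, and two are adjacent exactly when the diagonals do not cross.

Aramayona and Leininger [AL1, Theorem 3.1] proved that every locally injective map $P\to C(S)$ is induced by a homeomorphism, and that the pointwise stabilizer of $P$ is $\{1,r\}$.

Two crossing diagonals are diagonals of an inscribed pentagon. Triangulating the rest of the polygon gives the following.

$(*)$ *Any two crossing curves of $P$, and hence any one curve of $P$, lie on a 5-cycle in $P\cap\operatorname{Lk}(\sigma)$ for some clique $\sigma\subset P$ of size $m-5$.*

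By Lemma 2.1, every edge-preserving map $P\to C(S)$ is therefore injective. So $P$ is rigid in our sense.

Let $e_i\in P$ enclose $p_i,p_{i+1}$, with indices modulo $m$, and let $H_i$ be the positive half twist about $e_i$. Put
$$Z_0=P\cup\bigcup_i\big(H_iP\cup H_i^{-1}P\big).$$

It suffices to find a finite rigid set $Z\supset Z_0$. Indeed, $Z$ and $H_i^{\pm1}Z$ then share the frame $P\cup H_i^{\pm1}P$. By (R1), the union of the sets $wZ$, over words $w$ of length at most $k$ in the $H_i^{\pm1}$, is rigid. These unions exhaust $C(S)$, because the $H_i$ generate the orientation-preserving mapping class group and $P$ contains every topological type of curve.

We find $Z$ by induction on $m$. In checking its rigidity, we may assume that the given map $\varphi$ fixes $P$ pointwise.

**The case $m=5$.** Take $Z=Z_0$. It consists of $P=\{e_1,\dots,e_5\}$ and the ten curves
$$u_i^\varepsilon=H_i^\varepsilon(e_{i+1})=H_{i+1}^{-\varepsilon}(e_i),\qquad \varepsilon=\pm1.$$
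The curves $u_i^{+},u_i^-$ are the two common Farey neighbours of $e_i,e_{i+1}$ in $S_{e_{i+3}}$.

On each translate of $P$ in $Z$, the map $\varphi$ is induced by a homeomorphism. Hence $\varphi(u_i^\varepsilon)$ meets each of $e_i,e_{i+1}$ twice. It is also adjacent to $e_{i+3}$, so $\varphi(u_i^\varepsilon)\in\{u_i^+,u_i^-\}$.

Applying $H_i^\varepsilon$ to the edge $\{e_{i+1},e_{i-1}\}$ shows that $u_i^\varepsilon$ is adjacent to $u_{i-1}^{-\varepsilon}$. It is not adjacent to $u_{i-1}^{\varepsilon}$, because the only common neighbour of $u_{i-1}^+$ and $u_{i-1}^-$ is $e_{i+2}$. As $5$ is odd, these edges form a single 10-cycle. If $\varphi$ fixes a vertex of this cycle, it fixes the neighbouring vertices too. So $\varphi$ either fixes all ten curves or changes all ten signs. In the second case it agrees with $r$.

**The case $m\ge6$.** Each curve of $Z_0\setminus P$ lies in some $\operatorname{Lk}(e_i)$. To see this, write it as $H_j^{\pm1}(x)$, where $x\in P$ crosses $e_j$. One side of $x$ has at least three punctures, so it contains consecutive punctures $p_i,p_{i+1}$ other than $p_j,p_{j+1}$. Then $e_i$ is disjoint from $x$ and $e_j$.

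For each adjacent pair $e_i,e_j$, choose a curve of $S_{\{e_i,e_j\}}\cong N_{0,m-2}$ that $r$ does not fix. By induction, choose a finite rigid set $R_i$ in $C(S_{e_i})=C(N_{0,m-1})$ containing $Z_0\cap\operatorname{Lk}(e_i)$ and the curves chosen for pairs involving $e_i$. Put $Z=P\cup\bigcup_iR_i$.

The set $P\cap\operatorname{Lk}(e_i)$ is the standard set of $S_{e_i}$, so $\varphi|_{R_i}$ is the identity or $r$. The chosen curves force the same alternative for adjacent $e_i,e_j$. The $e_i$ span a connected graph, so $\varphi$ is the identity or $r$ on $Z$.

This proves Theorem 2.3 for $g=0$. ∎

## 4. Double tetrahedra

Let $Y=N_{1,3}$. A *tetrahedron* consists of four one-sided curves meeting pairwise once, together with their six curves $c(a,b)$. Szepietowski [Sz1, Proposition 3.4] proved that every locally injective map from a tetrahedron to $C(Y)$ is induced by a homeomorphism.

A *double tetrahedron* $D$ consists of five distinct one-sided curves $a_1,\dots,a_5$, such that $a_i$ and $a_j$ meet once for all pairs $\{i,j\}\ne\{4,5\}$, together with the nine curves $c_{ij}=c(a_i,a_j)$. By §2.2, any two one-sided curves meeting once occur as $a_1,a_2$ in some double tetrahedron.

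**Lemma 4.1.** *There is no map from the nine curves $c_{ij}$ to the Farey graph that, for each $i$, is injective on the neighbours of $a_i$ in $D$ and preserves Farey adjacency among them.*

*Proof.* Suppose that $c_{ij}\mapsto x_{ij}$ is such a map. Then $x_{12},x_{13},x_{23}$ form a triangle, which we may take to be $0,\infty,1$ in that order.

The vertices $x_{14},x_{15}$ are the two common neighbours of $0$ and $\infty$, so one of them is $-1$. Likewise, one of $x_{24},x_{25}$ is $1/2$, and one of $x_{34},x_{35}$ is $2$. Hence one of the triangles $\{x_{14},x_{24},x_{34}\}$ and $\{x_{15},x_{25},x_{35}\}$ contains two of $-1,\,1/2,\,2$. But no two of these are Farey-adjacent. ∎

**Lemma 4.2.** *Let $F$ be of crosscap type, with $\omega(F)=2$ and no thrice-punctured sphere components. Let $\psi:D\to C(F)$ be edge-preserving. Suppose that, for each $i$, the restriction of $\psi$ to the neighbours of $a_i$ in $D$ is induced by a homeomorphism $Y_{a_i}\to F_{\psi(a_i)}$. Then $\psi$ is induced by a homeomorphism $Y\to F$.*

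*Proof.* Since $F_{\psi(a_i)}\cong N_{0,4}$, we have $F\ne N_{2,1}$. Three cases remain.

*Case 1: $F$ has two components.* Then $C(F)$ is complete bipartite. Since $D$ is connected, all $\psi(c_{ij})$ lie in one component and all $\psi(a_i)$ lie in the other. The first component is $F_{\psi(a_i)}$ for every $i$. This contradicts Lemma 4.1.

*Case 2: $F=N_{0,5}$.* Every curve encloses a pair of punctures. Let $V_i$ be the triple complementary to the pair enclosed by $\psi(a_i)$. The curves of any Farey triangle of $F_{\psi(a_i)}$ enclose the three pairs in $V_i$.

Let $\{j,k,l\}=\{2,3,4\}$. The pair enclosed by $\psi(c_{1j})$ lies in $V_1\cap V_j$, so $V_j\setminus V_1$ has at most one element. If it has an element $p$, then $p$ belongs to the pairs enclosed by $\psi(c_{jk})$ and $\psi(c_{jl})$, so $p\in V_k\cap V_l$. Thus $V_1\cup\dots\cup V_4$ has at most four elements. The triangle $c_{15},c_{25},c_{35}$ shows that $V_5\subset V_1\cup V_2\cup V_3$.

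So some puncture $q$ lies in no $V_i$. Fill it in. For each $i$, the inclusion of $F_{\psi(a_i)}$ into $F\cup\{q\}\cong N_{0,4}$ is isotopic to a homeomorphism. The images of the curves $\psi(c_{ij})$ in this surface contradict Lemma 4.1.

*Case 3: $F=N_{1,3}$.* Each $\psi(a_i)$ has infinite link, so it is one-sided. Suppose that $\psi(a_i)=\psi(a_j)$ for a pair $\{i,j\}\neq\{4,5\}$. If a third curve $a_k$ meets both $a_i$ and $a_j$ once, then $\psi(c_{ik})$ and $\psi(c_{jk})$ are distinct common neighbours of $\psi(a_i)$ and $\psi(a_k)$. By §2.2, this forces $\psi(a_k)=\psi(a_i)$. Repeating the argument, all five $\psi(a_i)$ coincide. This contradicts Lemma 4.1.

Hence $\psi$ is locally injective. After composing with a homeomorphism, we may assume that $F=Y$ and that $\psi$ fixes the tetrahedron on $a_1,\dots,a_4$ pointwise. Then $\psi(c_{15})$ is the common Farey neighbour of $c_{12},c_{13}$ in $Y_{a_1}$ other than $c_{14}$, so it is $c_{15}$. Similarly $c_{25}$ and $c_{35}$ are fixed. So is their only common neighbour, $a_5$. ∎

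## 5. Two lemmas on one-sided curves

In this section $N=N_{g,n}$ with $g\ge1$ and $m\ge4$.

**Lemma 5.1.** *For each regular curve $a$ there is a finite set $W_a\subset\operatorname{Lk}(a)$ such that every admissible map $\varphi$ on $\{a\}\cup W_a$ takes $a$ to a regular curve.*

*Proof.* Choose a cut system $A$ containing $a$.

If $m\ge5$, let $P$ be a standard set of $N_A$ and put $W_a=(A\setminus\{a\})\cup P$. Apply Lemma 2.1 to the cliques $\varphi(A\cup\sigma)$, with $\sigma$ as in $(*)$. It shows that each curve of $\varphi(P)$ lies in a planar subsurface, and so is two-sided. For a clique $Q\subset P$ of size $m-3$, the top clique $\varphi(A\cup Q)$ has $g$ one-sided curves. These must be $\varphi(A)$.

If $m=4$, let $W_a$ consist of $A\setminus\{a\}$ and three curves $c,c',c''$ of $N_A$. By local injectivity, $\operatorname{Lk}(\varphi(A))$ has at least three vertices. If $\varphi(A)$ were not a cut system, then $\varphi(c)$ would be one-sided, since $\varphi(A\cup\{c\})$ is a top clique. Then $N_{\varphi(A)}\cong N_{1,2}$, which has only two curves. ∎

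When $g=1$, a *flip* is the pair of one-sided curves in a once-punctured Möbius band in $N$.

**Lemma 5.2.** *If $g=1$, any two one-sided curves are joined by a sequence of flips. If $g\ge2$, the regular curves span a connected subgraph of $C(N)$.*

*Proof.* View $N$ as a sphere with $g$ crosscaps, with cores $x_1,\dots,x_g$, and with all punctures in a small disc. The group $\operatorname{Mod}(N)$ acts transitively on regular curves. So it suffices to show that its generators preserve the component containing the $x_i$, in the flip graph or the graph of regular curves respectively.

By the Birman exact sequence, the kernel of $\operatorname{Mod}(N)\to\operatorname{Mod}(N_{g,0})$ is generated by half twists in the disc and by pushes of a puncture through a single crosscap. The half twists fix every $x_i$. If $g\ge2$, each push fixes some $x_i$. If $g=1$, the push is supported in a once-punctured Möbius band containing $x_1$, so it moves $x_1$ by at most a flip.

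The group $\operatorname{Mod}(N_{1,0})$ is trivial. For $g\ge2$, the group $\operatorname{Mod}(N_{g,0})$ is generated by a crosscap slide preserving one of the $x_i$, and by Dehn twists about curves meeting each $x_i$ at most once [Li, Ch]; see also [Sz2, Theorem 3.3]. Lift these generators with supports avoiding the punctures. Such a twist either fixes $x_1$ or, by the description of $C(N_{2,1})$, takes it to an adjacent curve. ∎

## 6. Genus one

We prove Theorem 2.3 for $N=N_{1,n}$ with $n\ge4$.

**Blocks.** A *block* is a pair $(\tau,D)$ of the following kind. The clique $\tau$ consists of a curve enclosing $n-2$ punctures and a pants decomposition of the enclosed disc. Thus $|\tau|=\omega(N)-2$ and $N_\tau\cong N_{1,3}$. The set $D$ is a double tetrahedron in $N_\tau$.

The *flips of the block* are the pairs $a_i,a_j$ for which $c_{ij}$ bounds a once-punctured Möbius band in $N$. Every flip is a flip of some block: choose the disc outside its Möbius band.

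The flips of a block connect its five one-sided curves. Indeed, in either tetrahedron the three curves $c_{ij}$ adjacent to $a_i$ form a Farey triangle. They pair $\hat a_i$ with each of the three other punctures of $N_{\tau\cup\{a_i\}}$, and exactly two of those are punctures of $N$. So the flips form a 4-cycle in each tetrahedron.

**The rigid set.** Let $K$ be a finite set of curves. Every two-sided curve is adjacent to a one-sided curve. Using Lemma 5.2, choose finitely many blocks whose set $G$ of one-sided curves satisfies these conditions:

* every curve of $K$ belongs to $G$ or is adjacent to a curve of $G$;
* the flips of the chosen blocks connect $G$;
* there is $a_0\in G$ which, for each puncture $q$ of $N$, lies in a chosen block whose disc contains $q$.

For each flip $\{a,b\}$ of a chosen block, choose a weak frame $B_{ab}$ of the surface $N_{0,n}$ outside its Möbius band. For $a\in G$, use §3 to choose a finite rigid set $R_a$ in $C(N_a)=C(N_{0,n+1})$ containing:

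* $W_a$ and $K\cap\operatorname{Lk}(a)$;
* $\tau$ and $D\cap\operatorname{Lk}(a)$, for each chosen block containing $a$;
* all the sets $B_{ab}$ involving $a$.

Then $X=G\cup\bigcup_{a\in G}R_a$ contains $K$. We show that it is rigid.

Let $\varphi:X\to C(N)$ be edge-preserving. For $a\in G$, the curve $\varphi(a)$ is one-sided by Lemma 5.1. So $\varphi|_{R_a}$ is induced by a homeomorphism $h_a:N_a\to N_{\varphi(a)}$. For a chosen block $(\tau,D)$ containing $a$, this restricts to a homeomorphism
$$N_{\tau\cup\{a\}}\longrightarrow N_{\varphi(\tau)\cup\{\varphi(a)\}}.\tag{1}$$
By Lemma 4.2, $\varphi|_D$ is induced by a homeomorphism $k_D:N_\tau\to N_{\varphi(\tau)}$.

In particular $N_{\varphi(\tau)}\cong N_{1,3}$, so $\widehat{\varphi(a)}$ is a puncture of the target of (1). Therefore $h_a$ sends no puncture in the disc of the block to $\widehat{\varphi(a)}$. By the choice of $a_0$, it follows that $h_{a_0}(\hat a_0)=\widehat{\varphi(a_0)}$. So $h_{a_0}$ comes from a homeomorphism of $N$. Composing with its inverse, we may assume that $\varphi$ fixes $\{a_0\}\cup R_{a_0}$ pointwise.

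Now suppose that $\varphi$ fixes $\{a\}\cup R_a$ pointwise, and let $\{a,b\}$ be a flip of a chosen block $(\tau,D)$. Then $k_D$ is a self-homeomorphism of $N_\tau$ fixing $a$ and a Farey triangle in its link. By Lemma 2.2, $k_D$ is trivial. So $\varphi$ fixes $D$ pointwise, and in particular $\varphi(b)=b$.

The self-homeomorphism $h_b$ of $N_b$ fixes the curve $c=c(a,b)$, which encloses two punctures of $N_b$. It also fixes the weak frame $B_{ab}\subset R_a\cap R_b$ on the other side of $c$. Hence it is trivial on that side, and is a power of the half twist about $c$. It fixes the other curves of $D\cap\operatorname{Lk}(b)$, which cross $c$, so this power is zero.

Thus $\varphi$ fixes $\{b\}\cup R_b$ pointwise. By connectivity, it fixes $X$ pointwise. ∎

## 7. Higher genus

We finish the proof of Theorem 2.3 by induction on $g$, with $m\ge4$ fixed. Let $g\ge2$, and let $U$ consist of the regular curves and their neighbours.

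### Step 1. Every finite set $K\subset U$ lies in a finite rigid set

Fix two curves $a,b$ of a cut system. By Lemma 5.2, choose a finite connected set $G$ of regular curves containing $a,b$, such that each curve of $K$ belongs to $G$ or is adjacent to a curve of $G$. For each edge $\{x,y\}$ of $G$, choose a weak frame $B_{xy}$ of $N_{\{x,y\}}$. If $N\ne N_{2,2}$, take $B_{ab}$ to be a frame of $N_{\{a,b\}}\cong N_{g-2,n+2}$.

If $N=N_{2,2}$, we enlarge $K$ before making these choices. Let $t$ be a curve of $N_{\{a,b\}}$ enclosing $\hat a,\hat b$. In $N$ it cuts off a copy of $N_{2,1}$. Add to $K$ the curve $t$ and five one-sided curves in that copy.

For $x\in G$, use the induction hypothesis to choose a finite rigid set $R_x$ in $C(N_x)=C(N_{g-1,n+1})$. Require it to contain $W_x$, $(K\cup G)\cap\operatorname{Lk}(x)$, and all the $B_{xy}$ involving $x$. Put $X=G\cup\bigcup_xR_x$.

Let $\varphi:X\to C(N)$ be admissible. For $x\in G$, the curve $\varphi(x)$ is regular by Lemma 5.1. So $\varphi|_{R_x}$ is induced by a homeomorphism $h_x:N_x\to N_{\varphi(x)}$. Call $x$ *good* if $h_x(\hat x)=\widehat{\varphi(x)}$. In that case some $f_x\in\operatorname{Mod}(N)$ agrees with $\varphi$ on $\{x\}\cup R_x$.

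For an edge $\{x,y\}$ of $G$, the maps $h_x$ and $h_y$ restrict to homeomorphisms
$$h_x',\,h_y':N_{\{x,y\}}\longrightarrow N_{\{\varphi(x),\varphi(y)\}}.$$
These agree on $B_{xy}$ and satisfy
$$h_x'(\hat y)=\widehat{\varphi(y)},\qquad h_y'(\hat x)=\widehat{\varphi(x)}.\tag{2}$$
If $x$ is good, they also agree on the puncture $\hat x$, so they are isotopic. Then $y$ is good by (2). Moreover $f_x=f_y$, since both agree with $\varphi$ on the frame $\{x,y\}\cup B_{xy}$. As $G$ is connected, it remains only to show that $a$ is good.

If $N\ne N_{2,2}$, then $B_{ab}$ is a frame. So $h_a'$ and $h_b'$ are isotopic, and $a$ is good by (2).

If $N=N_{2,2}$, then $\varphi(t)$ has at least five neighbours, by local injectivity. If $\varphi(t)=h_a'(t)$ separated $\widehat{\varphi(a)}$ from $\widehat{\varphi(b)}$, it would cut $N$ into two copies of $N_{1,2}$ and have only four neighbours. So it encloses these two punctures. Since $t$ encloses $\hat a,\hat b$ and $h_a'(\hat b)=\widehat{\varphi(b)}$, the curve $a$ is good.

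### Step 2. The remaining curves

Let $\overline U$ be the smallest set that contains $U$ and contains every curve that is the only common neighbour of one of its finite subsets. By Step 1 and (R2), every finite subset of $\overline U$ lies in a finite rigid set. We show that every curve $y$ belongs to $\overline U$.

If finitely many curves fill each component of $N\setminus y$, then $y$ is their only common neighbour. Also, on a connected orientable surface, any curve and its image under a high power of a pseudo-Anosov class fixing the punctures fill the surface. There are four cases besides the regular curves.

1. *$y$ is two-sided and nonseparating, with nonorientable complement.* Then $g\ge3$. All such curves are topologically equivalent, and one lies in the complement of a regular curve. So $y\in U$.

2. *$y$ is one-sided, with orientable complement.* The surface $N_y$ has positive genus, so finitely many of its nonseparating curves fill it. These are of type 1 in $N$. So $y\in\overline U$.

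3. *$y$ is two-sided and nonseparating, with orientable complement.* Consider the curves of $N_y$ enclosing just the two punctures created by $y$. They are essential because $\chi(N_y)\le-2$, and finitely many of them fill $N_y$. Each cuts off a copy of $N_{2,1}$ from $N$, so lies in $U$. So $y\in\overline U$.

4. *$y$ is separating.* If its complement contains two disjoint one-sided curves, then $y\in U$. Otherwise one side is $N_{1,k}$ with $k\ge2$, and the other is orientable of positive genus. The first is filled by finitely many projective lines separating the punctures from one another. The second is filled by finitely many nonseparating curves. All these curves are nonseparating in $N$, so they are regular or of types 1–3. Hence $y\in\overline U$.

This proves Theorem 2.3. ∎

**Proof of Theorem B(1).** Apply Theorem 2.3 to the union of the given set and a fixed frame. The frame gives uniqueness. For a map defined on all of $C(N)$, the mapping classes obtained from the various finite sets agree on that frame, so they coincide. ∎

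## 8. Other targets and the proof of Theorem A

Write $S_{h,k}$ for the orientable surface of genus $h$ with $k$ punctures. We use the isomorphisms
$$C(S_{1,1})\cong C(N_{0,4}),\qquad C(S_{1,2})\cong C(N_{0,5}),\qquad C(S_{2,0})\cong C(N_{0,6})$$
from [Lu]. The second is given by lifting curves to the double cover branched over four of the five punctures, these four being filled in. A curve enclosing two branch points gives a nonseparating curve. Any other curve bounds a disc with three branch points. That disc lifts to a one-holed torus, and lifting identifies the Farey graphs of the disc and the torus.

**Proposition 8.1.** *Let $a_0$ be a one-sided curve of $M=N_{1,4}$. There is a finite set $W\subset C(M)$ containing $a_0$ with the following property. If $F$ is orientable or of crosscap type, $\omega(F)=3$, and $\varphi:W\to C(F)$ is edge-preserving, then $\varphi(a_0)$ is one-sided.*

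*Proof.* We first construct $W$. In $M$, the clique $\tau$ of a block is a single curve $d$ enclosing two punctures. For each one-sided curve $a$, fix six blocks containing $a$, one for each pair of punctures. Call them *the blocks of $a$*.

View $M$ as the projective plane punctured at the corners of a square, with $a_0$ the line at infinity. Let $L,L'$ be the projective lines containing the diagonals. Consider, in this order, the diagonal in $L$, the complementary segment in $L'$, the complementary segment in $L$, and the diagonal in $L'$. Let $d_1,d_2,d_3,d_4$ be the boundaries of their neighbourhoods. Since $L$ and $L'$ meet only at the centre of the square, these curves form a path in $C(M)$.

Let $G$ be a finite set of one-sided curves, connected by flips, containing the one-sided curves in the blocks of $a_0$ and a neighbour of each $d_i$. Let $W_0$ consist of:

* all curves in the blocks of members of $G$;
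* the four curves $d_i$;
* for each flip in $G$, the boundary of its Möbius band and two distinct curves outside that band.

For each one-sided $a\in W_0$, choose a finite rigid set $R_a$ in $C(M_a)=C(N_{0,5})$ containing $W_0\cap\operatorname{Lk}(a)$ and a 5-cycle. Put $W=W_0\cup\bigcup_aR_a$. We may discard the thrice-punctured sphere components of $F$.

Suppose that $F$ is of crosscap type. By Lemma 2.1, $F_{\varphi(a)}\cong N_{0,5}$ for each one-sided $a\in W_0$. So $\varphi|_{R_a}$ is induced by a homeomorphism. For a block $(d,D)$ of $a_0$, Lemma 4.2 now applies to $\varphi:D\to C(F_{\varphi(d)})$. It shows that $\varphi(a_0)$ is one-sided.

Suppose that $F$ is orientable. We must reach a contradiction. Unless $F=S_{1,3}$, the isomorphisms above let us replace $F$ by a planar surface, and the preceding paragraph gives the contradiction.

So let $F=S_{1,3}$. Its curves are nonseparating, *outer* (enclosing two punctures), or *toral* (bounding a one-holed torus). A toral curve has complete bipartite link. Hence, for each one-sided $a\in W_0$, rigidity of $R_a$ leaves two possibilities:

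* $\varphi(a)$ is nonseparating, and $\varphi|_{R_a}$ is induced by a homeomorphism $M_a\to F_{\varphi(a)}$;
* $\varphi(a)$ is outer, and $\varphi|_{R_a}$ is given by lifting to a double cover $F_{\varphi(a)}\cong S_{1,2}$ branched over four punctures of $M_a$.

*If $(d,D)$ is a block of a member of $G$, then $\varphi(d)$ is not toral.* Otherwise all $\varphi(c_{ij})$ lie on one side of $\varphi(d)$, and all $\varphi(a_i)$ lie on the other. Under either possibility above, $\varphi$ maps the neighbours of each $a_i$ in $D$ injectively to the Farey graph of the first side, preserving Farey adjacency. This contradicts Lemma 4.1.

Suppose that $a\in G$ and $\varphi(a)$ is outer. Applying this observation to the six blocks of $a$ shows that the unbranched puncture is $\hat a$. Let $\{a,b\}$ be a flip in $G$, with boundary curve $c$. Then $\varphi(c)$ is toral, and the two chosen curves outside the Möbius band map to curves filling the torus. Since $\varphi(b)$ is adjacent to all three images, it is outer. As flips connect $G$, there are only two cases.

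*All curves of $\varphi(G)$ are nonseparating.* The homeomorphism $M_{a_0}\to F_{\varphi(a_0)}$ sends some puncture of $M$ to a puncture of $F$, and some other puncture of $M$ to a puncture created by $\varphi(a_0)$. For the block $(d,D)$ of $a_0$ corresponding to this pair, $\varphi(d)$ is nonseparating. So $F_{\varphi(d)}\cong N_{0,5}$. But Lemma 4.2 gives $F_{\varphi(d)}\cong N_{1,3}$.

*All curves of $\varphi(G)$ are outer.* Each $d_i$ encloses two branch points in some $M_a$ with $a\in G$, so $\varphi(d_i)$ is nonseparating. Disjoint nonseparating curves become parallel in the closed torus. Therefore $\varphi(d_1)$ and $\varphi(d_4)$ have algebraic intersection number zero. But in $F_{\varphi(a_0)}$ they are the preimages of the two diagonals under the cover branched at the corners. These preimages meet in exactly two points. The deck involution exchanges the two points, preserves orientation, and reverses both curves. So the two signs agree, a contradiction. ∎

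**Proof of Theorem A.** Choose a cut system $A$ of $N$, a standard set $P$ of $N_A$, and a clique $Q\subset P$ of size $m-3$. For each $a\in A$, add $m-5$ curves to $A\setminus\{a\}$ to obtain a clique $\rho_a$ with $a\in C(N_{\rho_a})$ and $N_{\rho_a}\cong N_{1,4}$. Then $|\rho_a|=\omega(N)-3$. Let $W(a)\subset\operatorname{Lk}(\rho_a)$ be the set constructed in Proposition 8.1 for $a$.

By Theorem 2.3, choose a finite rigid set $X$ containing the given finite set, a fixed frame, $A$, $P$, and all the $\rho_a$ and $W(a)$. Let $\varphi:X\to C(F)$ be edge-preserving, where $F$ is connected and $\omega(F)\le\omega(N)$.

The clique $\varphi(A\cup Q)$ shows that $\omega(F)=\omega(N)\ge3$. In particular $\chi(F)<0$. Since $W(a)$ contains a triangle, $\varphi(\rho_a)$ lies in a top clique. So $F_{\varphi(\rho_a)}$ has $\omega=3$ and is orientable or of crosscap type. By Proposition 8.1, every curve of $\varphi(A)$ is one-sided. Thus $F=N_{g',n'}$ for some $g'\ge1$.

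By $(*)$ and Lemma 2.1, every curve of $\varphi(Q)$ is two-sided. The top clique $\varphi(A\cup Q)$ therefore has exactly $g$ one-sided curves, so $g'=g$. Equality of the clique numbers gives $n'=n$.

Hence $F\cong N$, and rigidity of $X$ gives the required homeomorphism. The frame gives uniqueness. The assertion about $C(N)$ follows as in the proof of Theorem B(1). ∎

## 9. Folding: proof of Theorem B(2)

Let $g\ge1$ and $g+n=4$. We construct an involution that acts on Teichmüller space as a reflection, and fold the curve graph along its mirror.

**The involution.** Let $\Sigma\to\Delta$ be the double cover of a closed disc branched over $g$ interior points, with deck involution $j$. Identify each $x\in\partial\Sigma$ with $j(x)$. The result is a closed surface of Euler characteristic $2-g$. It is nonorientable, because $j$ preserves the boundary orientation.

The involution $\iota$ induced by $j$ fixes the $g$ ramification points and, pointwise, the circle $\mu$ over $\partial\Delta$. Removing $n$ points of $\mu$ gives $N=N_{g,n}$ with an involution $\iota$. The conformal structure of $\Delta$ gives an $\iota$-invariant complete hyperbolic metric of finite area on $N$.

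**No curve $x$ is adjacent to $\iota x$.** Suppose otherwise, and take geodesic representatives in this metric. They are disjoint, so $x$ misses the fixed set and projects to a simple closed curve in the interior of $\Delta$. This curve bounds a disc $E$ with no punctures. Its preimage has two components, so $E$ contains an even number of branch points.

* If there are none, then $x$ bounds a disc.
* If there are two, then $x$ and $\iota x$ cobound the annulus over $E$.
* If there are four, then $n=0$, and $x$ and $\iota x$ cobound the annulus over the complement of $E$.

Each case is impossible.

**The mirror.** Let $\mathcal T$ be the Teichmüller space of complete finite-area hyperbolic structures on $N$. Fenchel–Nielsen coordinates consist of a length for each curve of a pants decomposition and a twist for each two-sided one [PP]. They give $\mathcal T\cong\mathbb R^{3g+2n-6}$.

The fixed set $\mathcal T^\iota$ is a closed submanifold, identified in the standard way with the Teichmüller space of the quotient. The quotient is a disc with $g$ interior and $n$ boundary marked points. So $\mathcal T^\iota$ is connected of dimension $2g+n-3$, and its codimension is
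$$(3g+2n-6)-(2g+n-3)=g+n-3=1.$$
Thus $\mathcal T\setminus\mathcal T^\iota$ has exactly two components $\mathcal T^+$ and $\mathcal T^-$. Near the fixed hypersurface $\iota$ is a reflection, so it exchanges them.

**The fold.** By the collar lemma, applied in the orientation cover, there is $\epsilon>0$ such that two distinct intersecting simple closed geodesics cannot both have length less than $\epsilon$. For a curve $x$, let $\Theta_x\subset\mathcal T$ be the set where $x$ has length less than $\epsilon$. Fenchel–Nielsen coordinates show that $\Theta_x$ is nonempty and connected, and that $\Theta_x\cap\Theta_y\neq\emptyset$ when $x$ and $y$ are adjacent.

Suppose that $\iota x\ne x$. Then $x$ and $\iota x$ intersect, and they have equal length at every point of $\mathcal T^\iota$. So $\Theta_x$ misses $\mathcal T^\iota$. Call $x$ *positive* or *negative* according as $\Theta_x$ lies in $\mathcal T^+$ or $\mathcal T^-$. The involution exchanges positive and negative curves, and no positive curve is adjacent to a negative one. Define
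$$\varphi(x)=\begin{cases}\iota x&\text{if $x$ is negative},\\ x&\text{otherwise.}\end{cases}$$
On each edge, $\varphi$ agrees with the identity or with $\iota$. So $\varphi$ is edge-preserving.

Finally, $\iota$ is a nontrivial mapping class, so by Lemma 2.2 it moves some curve $x$. Since $\varphi(x)=\varphi(\iota x)$, the map $\varphi$ is not injective. ∎
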